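\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\st}{\mathscr}
\newcommand{\sh}{\mathcal}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}

\title{The integral Chow ring of the stack of polarized\\ K3 surfaces of degree two}
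\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine generators and relations for the integral Chow ring of the stack $\st{F}_2$ of complex polarized K3 surfaces of degree two with at most rational double points. The relations come from a Chow envelope inside a weighted deformation of the space of plane sextics. We then describe the ring modulo $2$ and the Chow groups of codimension at most eight.
\end{abstract}

\tableofcontents

\section*{Introduction}

The equivariant intersection theory of Edidin and Graham \cite{EG1} attaches a Chow ring with integer coefficients to every smooth quotient stack. This ring is now known for several moduli stacks of curves, among them $\st{M}_2$ \cite{Vis1} and the stacks of hyperelliptic curves \cite{EF,DL}. Very recently Bishop has treated $\st{M}_3$ and $\st{A}_3$ \cite{Bis}.

Much less is known for the stack $\st{F}_d$ of primitively polarized K3 surfaces of degree $d$ with at most rational double points. Its Picard group was computed by Di Lorenzo--Fringuelli--Vistoli \cite{DFV}. Canning--Di Lorenzo--Inchiostro \cite{CDI} found the integral Chow ring of a related stack, that of elliptic K3 surfaces with a section. To our knowledge, the integral Chow ring of $\st{F}_d$ has not been determined for any $d$. With rational coefficients, the answer in degree two is due to Canning--Oprea--Pandharipande \cite{COP}, who also give the relations.

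\begin{theorem}[Canning--Oprea--Pandharipande]\label{cop}
The rational Chow ring of the moduli space of quasi-polarized K3 surfaces of degree two is generated by four classes, of degrees $1,1,2,3$. It vanishes above degree $17$, and its dimensions in degrees $0,\dots,17$ are
\[
1,\,2,\,3,\,5,\,6,\,8,\,10,\,12,\,13,\,14,\,12,\,10,\,8,\,6,\,5,\,3,\,2,\,1.
\]
\end{theorem}

Here we compute $\CH(\st{F}_2)$ without inverting any prime. Let $R$ be the graded commutative ring with generators $\lambda,\gamma_2,\gamma_3,\rho,\delta,\varepsilon_0,\varepsilon_1,\varepsilon_2$, of degrees $1,2,3,4,6,1,3,5$, and relations
\begin{gather*}
27\delta-4\gamma_2^3-\gamma_3^2,\qquad 3\rho,\qquad \gamma_2\rho,\qquad \gamma_3\rho,\\
\rho\varepsilon_i,\qquad 2\gamma_3\varepsilon_i,\qquad \gamma_2\varepsilon_i-3\varepsilon_{i+1},\qquad \varepsilon_i\varepsilon_j+2\lambda\varepsilon_{i+j}\qquad(0\le i,j\le2),
\end{gather*}
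where $\varepsilon_{i+3}$ stands for $(7\delta-\gamma_2^3+\gamma_3^2)\varepsilon_i$.

\begin{theorem}[See Theorem \ref{main}]\leavevmode
\begin{enumerate}
\item There is an isomorphism $\CH(\st{F}_2)\simeq R/I$, in which $\lambda$ is the Hodge class and $E:=\varepsilon_0$ is the class of the unigonal divisor.
\item The ideal $I$ is generated by six finite families of classes of degree at least $8$, given by the closed formulas of Section \ref{ring}. They correspond to sextics with a quadruple point, a double line, a consecutive triple point, a double conic, two consecutive triple points, and to double cubics.
\end{enumerate}
\end{theorem}

We do not claim that the list of relations is minimal. The presentation has the following consequences.

\begin{corollary}[See Theorems \ref{modtwo}, \ref{low} and \ref{tors}]\leavevmode
\begin{enumerate}
\item We have $\CH(\st{F}_2)/2\simeq\FF_2[\lambda,E,\gamma_2,\gamma_3]/(E^2)$.
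\item The group $\CH^i(\st{F}_2)$ is free for $i\le3$, and has an element of order $6$ for every $i\ge4$. For instance,
\[
\CH^4(\st{F}_2)\simeq\ZZ^6\oplus\ZZ/6,\qquad
\CH^8(\st{F}_2)\simeq\ZZ^{13}\oplus\ZZ/72\oplus(\ZZ/6)^2\oplus(\ZZ/2)^2 .
\]
\item The ring $\CH(\st{F}_2)$ needs eight homogeneous generators, and it is not generated by Chern classes of vector bundles.
\end{enumerate}
\end{corollary}

As in \cite{COP}, the underlying geometry is Shah's weighted blow-up of the triple conics in the space of sextics \cite{Sha}. Five of our six loci already appear in \cite{COP}. Over $\ZZ$ there are three further difficulties. The stack must be identified exactly, so that $\PGL_3$ cannot be replaced by $\SL_3$. The classes of strict transforms must be found together with their torsion components. Finally, a proper surjection need not be surjective on Chow groups, so the bad sextics must be classified over arbitrary fields.

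In Section \ref{quot} we embed $\st{F}_2$ as an open substack of a $\mu_2$-gerbe over a stack $\st{Y}$, which contains both the stack of all sextics and the blow-up. In Section \ref{red} we compute $\CH(\st{Y})$ and show that a class on $\st{Y}$ is determined by two restrictions. The idea of enlarging a stack until the class of a normal bundle is no longer a zero divisor is taken from Di Lorenzo--Vistoli \cite{DV}. In Section \ref{env} we construct a Chow envelope of the locus to be removed, and in Section \ref{ring} we compute the resulting relations. Section \ref{gen} interprets the generators and proves the corollary.

\section{Description of $\st{F}_2$ as a quotient stack}\label{quot}

We work over $\CC$. Chow rings are those of \cite{EG1}, and $\PP(\cdot)$ denotes the space of lines.

\begin{definition}
An object of $\st{F}_2$ over a scheme $S$ is a pair $(\pi:X\to S,L)$. Here $\pi$ is a proper, flat, finitely presented family of K3 surfaces with at most rational double points, and $L$ is a section of $\underline{\mathrm{Pic}}_{X/S}$ which is ample of degree $2$ on the geometric fibres.
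\end{definition}

The stack $\st{F}_2$ is a smooth separated Deligne--Mumford stack of dimension $19$; see \cite[Section 1]{DFV} and \cite[Chapter 5]{Huy}. We write $\Lambda=\pi_*\omega_{X/S}$ for the Hodge bundle and $\lambda=c_1(\Lambda)$.

Let $V=\langle X_1,X_2,X_3\rangle$ be the space of linear forms on $\PP^2$, and put $S^d=\Sym^dV$. If $3\mid d$, then $S^d$ is a representation of $\PGL_3=\SL_3/\mu_3$, namely $H^0(\PP^2,\omega^{-d/3})$. For a nondegenerate $q\in S^2$ we put $U_d=S^d/qS^{d-2}$. This is the space of sections of the line bundle of degree $2d$ on the conic $q=0$.

We recall the classification of the points of $\st{F}_2$ (\cite{May,Sha}; see also \cite{Tho} and \cite[Section 3]{COP}). They are exactly the following surfaces, and in both cases the equations present the ring $\bigoplus_nH^0(X,L^n)$.
\begin{itemize}
\item \emph{Double planes}: $z^2=f$ in $\PP(1,1,1,3)$, where $f\in S^6$ defines a reduced curve with only simple singularities. We call such an $f$ \emph{good}.
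\item \emph{Unigonal surfaces}: $q=0$, $z^2=y^3+f_4y+f_6$ in $\PP(1,1,1,2,3)$, where $q$ is nondegenerate and $(f_4,f_6)\in U_4\oplus U_6$ is \emph{good}. This means that $4f_4^3+27f_6^2\ne0$ in $U_{12}$, and that no point of the conic has both $\mathrm{ord}f_4\ge4$ and $\mathrm{ord}f_6\ge6$.
\end{itemize}

To put the two types together we use the deformation to a weighted normal cone (compare \cite{AO}).

\begin{definition}\label{def}
Let $Z$ be a smooth closed subvariety of a smooth variety $M$, with ideal $\sh{I}$ and normal bundle $N$. Given a subbundle $N'\subset N$, let $\sh{J}$ be the kernel of $\sh{I}\to N'^\vee$. The \emph{weighted deformation} is
\[
\Def(M)=\underline{\mathrm{Spec}}_M\,\sh{O}_M[t,\ \sh{I}t^{-2},\ \sh{J}t^{-3}].
\]
The \emph{ordinary deformation} is defined by $\sh{O}_M[t,\sh{I}t^{-1}]$ instead. In both cases we write the algebra as $\bigoplus_{n\in\ZZ}\sh{I}_nt^{-n}$. If $Z$ is only locally closed, we perform the construction on an open neighbourhood in which $Z$ is closed, and glue the result to $M\times\Gm$.
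\end{definition}

Choose \'etale coordinates with $\sh{I}=(u,v)$ and $\sh{J}=(v)+\sh{I}^2$. The weighted deformation is then given by $u=t^2u'$, $v=t^3v'$. So it is smooth, the open set $t\neq0$ is $M\times\Gm$, and the \emph{special fibre} $t=0$ is the vector bundle $N'\oplus N/N'$ over $Z$. For the ordinary deformation the special fibre is $N$. If $Z$ is empty, then $\Def(M)=M\times\Gm$.

Let $W=S^6$ and $G=\PGL_3\times\Gm$, the second factor acting by scalars. Let $Z\subset W$ be the set of cubes of nondegenerate quadratic forms. It is a single $G$-orbit, and the stabilizer of $q^3$ is $K\times\{1\}$, where $K=\SO(q)$. At $q^3$ the normal space of $Z$ is $S^6/q^2S^2$. We take
\[
N'=qS^4/q^2S^2\simeq U_4,\qquad\text{so that}\qquad N/N'=U_6,
\]
and we let $\Def(W)$ be the weighted deformation.

\begin{lemma}\label{taylor}
Let $t$ be a non-zero-divisor on a scheme $S$. Let $q,f_4,f_6$ be forms of degrees $2,4,6$ over $S$, with $q$ everywhere nondegenerate, and put
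\[
f=q^3+t^2qf_4+t^3f_6 .
\]
Then $(f,t):S\to W\times\mathbb{A}^1$ lifts uniquely to $\Def(W)$. Along $t=0$ the lift is the point $(f_4,f_6)\in U_4\oplus U_6$ over $q^3$.
\end{lemma}

\begin{proof}
For a local section $g$ of $\sh{I}$, Taylor's formula at $q^3$ gives
\[
g(f)\equiv t^2\,dg(qf_4)+t^3\,dg(f_6)\pmod{t^4}.
\]
If $g\in\sh{J}$, the first term vanishes.
\end{proof}

Let a further copy of $\Gm$ act on $t$ with weight one, and set
\[
\st{Y}=[\Def(W)/(G\times\Gm)].
\]
This is a smooth stack of dimension $19$. The two copies of $\Gm$ define line bundles $\sh{O}(H)$ and $\sh{O}(E)$, so that the tautological sextic is a section of $W\otimes\sh{O}(H)$ and $t$ is a section of $\sh{O}(E)$. The open substack $t\ne0$ is $[W/G]$. The divisor $\st{E}=\{t=0\}$ is the total space of
\[
U_4\otimes\sh{O}(-2E)\ \oplus\ U_6\otimes\sh{O}(-3E)
\]
over $\B K\times\B\Gm$, and $\sh{O}(H)$ is trivial on it. Thus we can speak of good points of $\st{Y}$.

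Let $\st{G}\to\st{Y}$ be the gerbe of square roots of $\sh{O}(H-E)$. It is the quotient of $\Def(W)$ by $\PGL_3\times\Gm^2$, acting through $(g,l,e)\mapsto(g,l^2e,e)$.

\begin{proposition}\label{stack}
There is an open immersion $\st{F}_2\to\st{G}$ whose image consists of the good points. The universal square root pulls back to $\Lambda$, and $\st{E}$ pulls back to the reduced unigonal divisor.
\end{proposition}

\begin{proof}
\emph{Local equations.} Let $S\to\st{F}_2$ be \'etale, with family $(\pi:X\to S,L)$. Working \'etale locally, we assume that $L$ is a line bundle. The sheaves $\pi_*L^n$ are locally free and commute with base change.

Near a point $s\in S$, lift the generators and the relations of $\bigoplus H^0(X_s,L_s^n)$ to $\bigoplus\pi_*L^n$. The lifted relations define a relative complete intersection which surjects onto $\bigoplus\pi_*L^n$. The graded pieces of the two algebras are locally free of the same ranks, so the surjection is an isomorphism. If $X_s$ is a double plane, completing the square gives an equation $z^2=f$. If $X_s$ is unigonal, we complete the square in $z$ and the cube in $y$, and rescale both variables. The result is
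\begin{equation}\label{local}
ty=q,\qquad z^2=y^3+f_4y+f_6,
\end{equation}
with $t\in\sh{O}_S$ vanishing at $s$ and $q$ nondegenerate. We can arrange that these equations extend the given ones of $X_s$. Where $t\ne0$ they become
\[
t^3z^2=f,\qquad f:=q^3+t^2qf_4+t^3f_6 .
\]
Unigonal surfaces depend on $22-4=18$ parameters, so $t$ is not a zero divisor.

\emph{The morphism.} The projectivization of $(\pi_*L)^\vee$ descends to a Severi--Brauer surface $p:P\to\st{F}_2$. The cokernel of $\Sym^2\pi_*L\to\pi_*L^2$ is locally $\sh{O}_S/(t)$, so the functions $t$ define a Cartier divisor $E$ on $\st{F}_2$. Away from $E$, the branch curve defines a line subbundle $\sh{M}\subset p_*\omega_P^{-2}$. The form $f$ above is nonzero on every fibre, so $\sh{M}$ extends, necessarily uniquely, to a line subbundle on $\st{F}_2$.

The triple $(P,\sh{M},E)$ is a morphism to $[W/G]\times[\mathbb{A}^1/\Gm]$, with $\sh{M}=\sh{O}(-H)$. By Lemma \ref{taylor} it lifts locally and uniquely to $\st{Y}$, hence it lifts globally.

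On a double plane, the square of a $2$-form descends to a rational section of $\omega_P^2$ with a simple pole along the branch curve. Multiplication therefore gives an isomorphism $\Lambda^2\otimes\sh{M}\simeq\sh{O}$ away from $E$. In the chart \eqref{local}, adjunction shows that $\Lambda$ is generated by the Poincar\'e residue. Up to a constant, this equals $\omega=\Omega/(tz)$ for $t\neq0$, where $\Omega$ is the standard generator of $\omega_{\PP^2}(3)$. Since
\[
\omega^2\cdot f\,\Omega^{-2}=f/(t^2z^2)=t,
\]
the isomorphism extends to $\Lambda^2\otimes\sh{M}\simeq\sh{O}(-E)$. This defines $\Psi:\st{F}_2\to\st{G}$.

\emph{Complex points.} A point of $\st{G}$ with $t\ne0$ consists of a plane $P$, a line $\Lambda$, and an element $f\in H^0(P,\omega_P^{-2})\otimes\Lambda^2$. This is the same as a double cover of $P$ with algebra $\sh{O}_P\oplus(\omega_P\otimes\Lambda^{-1})$. So $\Psi$ is an equivalence between double planes and good points with $t\neq0$.

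The preimage of $\st{E}$ in $\st{G}$ is $[(U_4\oplus U_6)/(K\times\Gm)]$, where $\Gm$ has weights $4$ and $6$. An arrow in it is determined by its effect on $P$ and $\Lambda$. By Lemma \ref{taylor}, $\Psi$ sends the unigonal surface with data $(f_4,f_6)$ to the point $(f_4,f_6)$.

An isomorphism between two such surfaces is an isomorphism of graded rings, up to the scaling given by the grading. Its linear part preserves $q$ up to a scalar, so there is a unique scaling for which it is an element $g\in K$. The shape of the second equation then forces $y\mapsto\mu^2y$ and $z\mapsto\mu^3z$ for a unique $\mu\in\Gm$. This substitution acts by $g$ on $P$ and multiplies the residue by $\mu^{-1}$. Hence on both sides the arrows are the elements of $K\times\Gm$ carrying one pair to the other, and $\Psi$ matches them.

\emph{Conclusion.} We have shown that $\Psi$ is fully faithful on $\CC$-points, with the good points as essential image. In particular $\Psi$ is representable. It is separated, because $\st{F}_2$ is separated and $\st{G}$ has separated diagonal. After base change to a smooth atlas of $\st{G}$, it becomes a separated injective morphism between smooth algebraic spaces of the same dimension. By Zariski's main theorem, such a morphism is an open immersion in characteristic zero.
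\end{proof}

\begin{remark}
It follows that the points of $\st{Y}$ which are not good form a closed substack $\Delta$, which we take to be reduced. Goodness is a constructible condition, so the same description of $\Delta$ holds over every algebraically closed extension of $\CC$.
\end{remark}

\section{Reduction to the weighted deformation}\label{red}

Let $x=(x_1,x_2,x_3)$ be the weights of $X_1,X_2,X_3$ under the diagonal torus of $\SL_3$. We have $x_1+x_2+x_3=0$, and $\CH(\B\SL_3)=\ZZ[c_2,c_3]$, where $c_i$ is the $i$-th elementary symmetric function of $x$. We need two known computations.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item \emph{(Pandharipande \cite{Pan}.)} The ring $A_K:=\CH(\B K)$ is $\ZZ[c_2,c_3]/(2c_3)$, where $c_i=c_i(V)$.
\item \emph{(Vezzosi \cite{Vez}, Vistoli \cite{Vis2}.)} The ring $A:=\CH(\B\PGL_3)$ is
\[
\ZZ[\gamma_2,\gamma_3,\rho,\delta]/(27\delta-4\gamma_2^3-\gamma_3^2,\ 3\rho,\ \gamma_2\rho,\ \gamma_3\rho).
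\]
The classes $\gamma_2,\gamma_3,\delta$ restrict to $3c_2$, $27c_3$, $4c_2^3+27c_3^2$ on $\B\SL_3$. Let $\Gamma\simeq(\ZZ/3)^2$ be the subgroup of $\PGL_3$ generated by a cyclic permutation of the coordinates and by $\mathrm{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$. Then $\rho$ restricts to $\pm\xi_1\xi_2(\xi_1^2-\xi_2^2)$ in $\CH(\B\Gamma)=\ZZ[\xi_1,\xi_2]/(3\xi_1,3\xi_2)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{ann}
The subring $\overline A\subset A$ generated by $\gamma_2,\gamma_3,\delta$ embeds in $\ZZ[c_2,c_3]$, and we identify it with its image. We have $A=\overline A\oplus\rho\,\FF_3[\delta,\rho]$. Hence $A$ has no $2$-torsion, and an element of $A[H]$ which is killed by $\rho$ lies in $\overline A[H]$.
\end{remark}

By homotopy invariance, $\CH([W/G])=A[H]$ and $\CH(\st{E})=A_K[E]$. Let $j:\st{E}\to\st{Y}$ be the inclusion. For $s\in A_K[E]$ we write $Es$ for $j_*s$.

\begin{proposition}\label{patch}
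We have $\CH(\st{Y})=A[H]\oplus E\cdot A_K[E]$, and $j_*$ is injective. If a class $\theta$ restricts to $P$ on $[W/G]$ and to $Q$ on $\st{E}$, then
\[
\theta=P+\bigl(Q-Q|_{E=0}\bigr).
\]
\end{proposition}

\begin{proof}
In the localization sequence $A_K[E]\to\CH(\st{Y})\to A[H]\to0$, the second map is split by pullback from $\B G$. The composite $j^*j_*$ is multiplication by the variable $E$, so $j_*$ is injective.

Now write $\theta=P+j_*s$. Then $Q=j^*P+Es$ in $A_K[E]$, and $j^*P\in A_K$ because $j^*H=0$. This determines $s$.
\end{proof}

\begin{proposition}\label{ambient}
There is an isomorphism $R\simeq\CH(\st{G})$ sending $\varepsilon_i$ to $Ec_2^i$ for all $i\ge0$. Under it, $H=2\lambda+E$ and
\[
R=A[\lambda]\oplus E\cdot A_K[\lambda],
\]
the second summand being free of rank one over $A_K[\lambda]$. Moreover $\CH(\st{F}_2)=R/I$, where $I$ is generated by the image of $\CH(\Delta)\to\CH(\st{Y})\to R$.
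\end{proposition}

\begin{proof}
For an open substack $\st{U}\subset\st{Y}$, the gerbe $\st{G}|_{\st{U}}$ is the $\Gm$-torsor over $\st{U}\times\B\Gm$ with first Chern class $2\lambda-H+E$. Therefore
\[
\CH(\st{G}|_{\st{U}})=\CH(\st{U})[\lambda]/(2\lambda-H+E).
\]
Taking $\st{U}=\st{Y}$ and $\st{U}=\st{Y}\setminus\Delta$, we see from Proposition \ref{stack} that $\CH(\st{F}_2)$ is the quotient of $\CH(\st{G})$ by the ideal generated by the image of $\CH(\Delta)$.

Multiplication by $2\lambda-H+E$ acts as $2\lambda+E$ on the ideal $E\cdot A_K[E,\lambda]$. It acts as $2\lambda-H$, hence injectively, on the quotient $A[H,\lambda]$. The snake lemma and pullback from $\B\PGL_3\times\B\Gm$ now give $\CH(\st{G})=A[\lambda]\oplus E\cdot A_K[\lambda]$. The products are determined by the projection formula and by $Es\cdot Es'=-2\lambda Ess'$.

The class $\kappa=7\delta-\gamma_2^3+\gamma_3^2$ restricts to $c_2^3$ in $A_K$, while $\gamma_2,\gamma_3,\rho$ restrict to $3c_2,c_3,0$. So the relations of $R$ hold in $\CH(\st{G})$. Since $\delta=4\kappa-5\gamma_3^2$, these relations show that the ideal $(\varepsilon_0,\varepsilon_1,\varepsilon_2)\subset R$ is spanned by $\varepsilon_0,\varepsilon_1,\varepsilon_2$ over $\ZZ[\lambda,\kappa,\gamma_3]/(2\gamma_3)$. Over this ring, $E\cdot A_K[\lambda]$ is free with basis $E,Ec_2,Ec_2^2$. So the ideal maps isomorphically onto $E\cdot A_K[\lambda]$. The quotient of $R$ by the ideal is $A[\lambda]$, and the result follows.
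\end{proof}

\section{Equivariant Chow envelope for $\Delta$}\label{env}

A proper representable morphism of quotient stacks is a \emph{Chow envelope} if it is essentially surjective on $k$-points for every field extension $k/\CC$. A Chow envelope induced by an equivariant map is surjective on Chow groups \cite[Lemma 3.3]{Per}. We will build one for $\Delta$ out of six vector bundles.

Let $\Fl$ be the variety of flags $V_1\subset V_2\subset V$, that is, of lines in $\PP^2$ with a marked point. The standard flag $\langle X_1\rangle\subset\langle X_1,X_2\rangle$ corresponds to the line $X_1=0$ and the point $[0:0:1]$. Let $\Sigma_d$ be the set of exponents $m=(m_1,m_2,m_3)$ of monomials $X^m$ of degree $d$.

The table below defines smooth projective varieties $M_i$ and $G$-invariant subbundles $Y_i\subset M_i\times W$. In the first three rows we give the fibre at the standard flag, which is invariant under its stabilizer. A point of $M_5$ is a flag together with a two-dimensional subspace $\Pi\subset S^2$ containing $V_1^2$.
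\[
\begin{array}{c|l|l|l}
i&M_i&\text{fibre of }Y_i&\text{general sextic}\\\hline
1&\Fl&\langle X^m: m_3\le2\rangle&\text{quadruple point}\\
2&\Fl&\langle X^m: m_1\ge2\rangle&\text{double line}\\
3&\Fl&\langle X^m: m_1\ge m_3\rangle&\text{consecutive triple point}\\
4&\Fl\times\PP(S^2)&q^2S^2\text{ over }[q]&\text{double conic}\\
5&\PP(S^2/V_1^2)\to\Fl&\Sym^3\Pi&\text{two consecutive triple points}\\
6&\PP(S^3)&\CC g^2\text{ over }[g]&\text{double cubic}
\end{array}
\]
A \emph{consecutive triple point} is a triple point whose strict transform, after one blow-up, still has a triple point. It has a single tangent line. A triple point at $[0:0:1]$ is consecutive with tangent $X_1=0$ exactly when all monomials of $f$ satisfy $2m_1+m_2\ge6$, that is, $m_1\ge m_3$. A singularity of a reduced curve is simple unless it has multiplicity at least $4$ or is a consecutive triple point \cite[II.8]{BHPV}.

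The projections $\pi_i:Y_i\to W$ are proper. The next lemma allows us to extend them over $\Def(W)$.

\begin{lemma}\label{proper}
Let $\pi:Y\to W$ be proper, with $Y$ smooth. Suppose that $Z'=\pi^{-1}(Z)_{\mathrm{red}}$ is smooth, and let $\Def(Y)$ be an ordinary or weighted deformation along $Z'$, with ideals $\sh{I}'_n$. Assume that $\sh{I}_n\sh{O}_Y\subset\sh{I}'_n$ for all $n$. Assume also that the induced map of special fibres sends no nonzero vector to the zero section. Then $\Def(Y)\to\Def(W)$ is proper.
\end{lemma}

\begin{proof}
The claim is clear over $t\neq0$, so we may replace $W$ by an open set in which $Z$ is closed. It is enough to show that $\Def(Y)\to Y\times_W\Def(W)$ is finite.

Put $\mathfrak b_n=\sum_{k=1}^3\sh{I}_k\sh{I}'_{n-k}$. By the Nullstellensatz, the hypothesis on special fibres gives $\sh{I}'_n=\mathfrak b_n+\sh{I}'_{n+1}$ for all large $n$. As $\mathfrak b_{n+1}\subset\mathfrak b_n$, we get $\sh{I}'_n\subset\mathfrak b_n+\sh{I}_{Z'}^r$ for every $r$. By Krull's intersection theorem, $\sh{I}'_n=\mathfrak b_n$ at the points of $Z'$. Elsewhere both ideals are trivial. So $\bigoplus\sh{I}'_nt^{-n}$ is a finite module over $\sh{O}_Y\otimes\bigoplus\sh{I}_nt^{-n}$.
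\end{proof}

Put $Z_i=\pi_i^{-1}(Z)_{\mathrm{red}}$. This is empty for $i=1,2,6$.

\begin{proposition}\label{special}
Each $Z_i$ is smooth, and there are deformations $\Def(Y_i)$ along $Z_i$ such that $\pi_i$ extends to a proper $(G\times\Gm)$-equivariant map $\Def(Y_i)\to\Def(W)$. Over $q^3\in Z$, the nonempty special fibres and their maps to $U_4\oplus U_6$ are as follows.
\begin{itemize}
\item For $i=3$: the vector bundle over the conic $q=0$ whose fibre at $p$ consists of the pairs with $\mathrm{ord}_pf_4\ge4$ and $\mathrm{ord}_pf_6\ge6$.
\item For $i=4$: the bundle $\Fl\times U_2$, mapped by $h\mapsto(-3h^2,-2h^3)$.
\item For $i=5$: the subbundle $V_1^4\oplus V_1^6$ of $\Fl\times(U_4\oplus U_6)$.
\end{itemize}
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma \ref{proper}; they are trivial when $Z_i$ is empty. For $i=3,5$ we use a weighted deformation whose subbundle is mapped into $N'$ by $d\pi_i$. The inclusions of ideals are then automatic, and the map of special fibres is the graded map associated with $d\pi_i$.

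\emph{The case $i=3$.} We work over the standard flag. Let $v$ be the monomial valuation with $v(X^m)=m_1-m_3$, and let $F^d\subset S^d$ be the subspace $v\ge0$. Then $q^3\in F^6$ if and only if $q\in F^2$. This says that the flag is a point of the conic with its tangent line. So $Z_3$ is a single $G$-orbit, whose stabilizer is a Borel subgroup of $K$.

A nondegenerate $q\in F^2$ has $v(q)=0$, and therefore $F^6\cap q^kS^{6-2k}=q^kF^{6-2k}$. The normal space of $Z_3$ is $F^6/q^2F^2$, and we choose the subspace $qF^4/q^2F^2$. The graded map is injective, with images $F^d/qF^{d-2}\subset U_d$ for $d=4,6$. We may take $q=X_1X_3-X_2^2$ and parametrize the conic by $(s^2,s,1)$. Then $X^m$ restricts to $s^{d+m_1-m_3}$, so these images consist of the sections vanishing to order at least $d$ at $s=0$.

\emph{The case $i=5$.} An element of $\Sym^3\Pi$ is a product of three elements of $\Pi$. So $q^3\in\Sym^3\Pi$ if and only if $\Pi=\langle q,l^2\rangle$, where $V_1=\langle l\rangle$. Thus $Z_5\simeq\Fl\times Z$. The map $Z_5\to M_5$ is smooth, so the normal space is $\Sym^3\Pi/q^2\Pi=\langle ql^4,l^6\rangle$. We choose the subspace $\langle ql^4\rangle$. The graded map is injective, with image $\langle l^4\rangle\oplus\langle l^6\rangle$.

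\emph{The case $i=4$.} By unique factorization, $Z_4\simeq\Fl\times Z$. Here we use the ordinary deformation, and we omit the factor $\Fl$. Consider the pairs $(q,h)$ with $q$ nondegenerate and $h$ in the $\SO(q)$-invariant complement of $\CC q$ in $S^2$. Map them to $Y_4$ by
\[
(q,h)\longmapsto\bigl([q+h],\ (q+h)^2(q-2h)\bigr).
\]
The map $(q_1,q_2)\mapsto([q_1],q_1^2q_2)$ is a $\Gm$-torsor over $Y_4$. In the coordinates $q_1=q+h$, $q_2=q-2h$, its fibre through $(q,0)$ has tangent direction $(0,q)$. So our map is \'etale along $h=0$, and it sends this locus onto $Z_4$. Now
\[
(q+th)^2(q-2th)=q^3+t^2q(-3h^2)+t^3(-2h^3).
\]
By Lemma \ref{taylor}, $\sh{I}$ and $\sh{J}$ pull back into the square and the cube of the ideal of $Z_4$, and the map of special fibres is the stated one. Finally, $h^2\ne0$ in $U_4$ whenever $h\neq0$ in $U_2$.
\end{proof}

Set $\st{Y}_i=[\Def(Y_i)/(G\times\Gm)]$. This stack is smooth and irreducible, and its dense open substack $[Y_i/G]$ maps into $\Delta$. Hence so does $\st{Y}_i$.

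\begin{remark}
The image of $\st{Y}_5$ lies in that of $\st{Y}_3$, so it plays no role with rational coefficients. We include it because two bad points may be conjugate over the field of definition. The same difficulty occurs for plane cubics \cite{FV} and for Weierstrass fibrations \cite{CDI}.
\end{remark}

\begin{proposition}\label{envelope}
The morphism $\bigsqcup_{i=1}^6\st{Y}_i\to\Delta$ is a Chow envelope.
\end{proposition}

\begin{proof}
Let $k/\CC$ be a field extension. A $k$-point of $\Delta$ with $t\neq0$ consists of a Severi--Brauer surface $P$ over $k$ and a section $f\in H^0(P,\omega_P^{-2})$ which is not good. If $P$ contains a point, a line or a conic defined over $k$, then $P\simeq\PP^2_k$. In that case flags over $k$ exist, and any point or line over $k$ can be completed to one.

If $f=0$, it lifts to $\st{Y}_6$, since $H^0(P,\omega_P^{-1})\neq0$. If $f\ne0$ is not reduced, write its divisor as $2C+C'$ with $C'$ reduced. The divisor $C$ is unique, hence defined over $k$. According as its degree is $1$, $2$ or $3$, the point lifts to $\st{Y}_2$, $\st{Y}_4$ or $\st{Y}_6$.

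Assume now that $f$ is reduced, and work over $\overline k$. There is at most one point of multiplicity at least $4$. Indeed, the line through two such points would be a component of the sextic. It would also be a component of the residual quintic, since $3+3>5$. So if such a point exists, it is defined over $k$ and $f$ lifts to $\st{Y}_1$.

Otherwise there is a consecutive triple point. If there is only one, then it is defined over $k$ together with its tangent, and $f$ lifts to $\st{Y}_3$.

Suppose that there are two, $p$ and $p'$, with tangents $\ell$ and $\ell'$. Let $\ell''$ be the line joining them. If $\ell''=\ell$, then $f|_{\ell''}$ has at least $6+3$ zeros, so $\ell''$ is a component. It then lies in the tangent cone at $p'$, so $\ell''=\ell'$ too. The residual quintic has at least $4+4$ zeros on $\ell''$, which contradicts reducedness. Hence $\ell''\ne\ell$, and likewise $\ell''\neq\ell'$.

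Choose coordinates in which $\ell,\ell'',\ell'$ are $X_1=0$, $X_2=0$, $X_3=0$. All monomials of $f$ satisfy $m_1\ge m_3$ and $m_3\ge m_1$. So $f\in\Sym^3\Pi$, with $\Pi=\langle X_1X_3,X_2^2\rangle$. The curve is a union of three distinct reduced conics which meet only at $p$ and $p'$, so it has no other triple point. The pair $\{p,p'\}$ is therefore Galois invariant, and so are $\ell''$ and $\Pi$. Thus $f$ lifts to $\st{Y}_5$.

A $k$-point of $\Delta$ with $t=0$ gives a nondegenerate ternary form $q$ over $k$ and a pair $(f_4,f_6)$ which is not good. The plane is split, because $K\subset\SL_3$.

Suppose that $4f_4^3+27f_6^2=0$. Put $h=3f_6/(2f_4)$, or $h=0$ if $f_4=0$. Then $(f_4,f_6)=(-3h^2,-2h^3)$, and $h$ is regular on the conic because $h^2$ is. So the point lifts to $\st{Y}_4$.

In the remaining case the pair is nonzero. As $f_4$ and $f_6$ have degrees $8$ and $12$ on the conic, there are one or two geometric points with $\mathrm{ord}f_4\ge4$ and $\mathrm{ord}f_6\ge6$. A single point is defined over $k$ and gives a lift to $\st{Y}_3$. Two points are cut out by a linear form $l$ over $k$. Then $f_4\in kl^4$ and $f_6\in kl^6$, which gives a lift to $\st{Y}_5$.
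\end{proof}

It remains to find generators for $\CH(\st{Y}_i)$. We have $\CH_{\PGL_3}(\Fl)=\ZZ[a,b]$, where
\[
a=x_1-x_2,\qquad b=x_2-x_3 .
\]
The varieties $M_4$ and $M_5$ are the projectivizations of the $\PGL_3$-equivariant bundles $S^2\otimes V_1$ and $(S^2/V_1^2)\otimes V_1$ over $\Fl$. Let $\zeta$ be the first Chern class of the tautological subbundle of either one. On $M_6$, let $\eta=c_1(\sh{O}(1))$. Define
\begin{gather*}
\Phi_1=\Phi_2=\Phi_3=\{a^rb^s: 0\le r\le5,\ 0\le s\le1\},\qquad \Phi_6=\{\eta^k:0\le k\le9\},\\
\Phi_4=\{\varphi\zeta^k:\varphi\in\Phi_1,\ 0\le k\le5\},\qquad
\Phi_5=\{\varphi\zeta^k:\varphi\in\Phi_1,\ 0\le k\le4\}.
\end{gather*}

\begin{lemma}\label{module}
The set $\Phi_i$ generates $\CH(\st{Y}_i)$ as a module over $\CH(\st{Y})$.
\end{lemma}

\begin{proof}
In $\ZZ[a,b]$ we have the monic equations
\[
b^2+ab+a^2+\gamma_2=0,\qquad a^2(a^2+\gamma_2)^2+\delta=0.
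\]
With the projective bundle formula, they show that $\Phi_i$ generates $\CH_{\PGL_3}(M_i)$ over $A$.

The open substack $[Y_i/G]$ has Chow ring $\CH_{\PGL_3}(M_i)[H]$. Its complement is a divisor of class $E$, with Chow ring $\CH_G(Z_i)[E]$. By localization and the projection formula, it suffices to show that $\CH_{\PGL_3}(M_i)\to\CH_G(Z_i)$ is surjective for $i=3,4,5$.

A maximal torus of $K$ acts on $V$ with weights $(\alpha,0,-\alpha)$, where $\alpha$ generates its character group. So $\CH_G(Z_3)=\ZZ[\alpha]$, and $a$ maps to $\alpha$. For $i=4,5$, the ring $\CH_G(Z_i)=\CH_K(\Fl)$ is generated by $x_1,x_2,x_3$, by Theorem \ref{known}(1). Since $q$ is $K$-invariant, $\zeta$ maps to $x_1$. Together with $a$ and $b$, this gives all three generators.
\end{proof}

\section{Description of the Chow ring of $\st{F}_2$}\label{ring}

We first write down the relations. For a rational function $\psi$ of $x$, put
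\[
\tau(\psi)=\sum_{\sigma\in \mathfrak S_3}\sigma\left(\frac{\psi}{(x_2-x_1)(x_3-x_1)(x_3-x_2)}\right).
\]
For $\Sigma\subset\Sigma_6$, let
\[
[\Sigma]=\prod_{m\in\Sigma_6\setminus\Sigma}(H+m\cdot x)
\]
be the equivariant class of the subspace of $W$ spanned by the $X^m$ with $m\in\Sigma$. If $\varphi$ is a polynomial in $a,b,\zeta$, let $\varphi_n$ be its value at $\zeta=x_1+n\cdot x$; in particular $\varphi_0$ is its value at $\zeta=x_1$. Put $n_*=(2,0,0)$ and $\Sigma_2'=\Sigma_2\setminus\{n_*\}$. For $\varphi\in\Phi_i$ define
\begin{gather*}
P_1(\varphi)=\tau\bigl(\varphi\,[m_3\le2]\bigr),\qquad
P_2(\varphi)=\tau\bigl(\varphi\,[m_1\ge2]\bigr),\qquad
P_3(\varphi)=\tau\bigl(\varphi\,[m_1\ge m_3]\bigr),\\[4pt]
P_4(\varphi)=\tau\Biggl(\sum_{n\in\Sigma_2}\frac{\varphi_n\,[2n+\Sigma_2]}{\prod_{n'\in\Sigma_2\setminus\{n\}}(n'-n)\cdot x}\Biggr),\\[4pt]
P_5(\varphi)=\tau\Biggl(\sum_{n\in\Sigma'_2}\frac{\varphi_n\,[\{kn+(3-k)n_*:0\le k\le3\}]}{\prod_{n'\in\Sigma'_2\setminus\{n\}}(n'-n)\cdot x}\Biggr).
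\end{gather*}
Next, let $p_d(z)=\prod_{k=-d}^d(z+k\alpha)$ and $\nu=p_4(2E)\,p_6(3E)$. Put $Q_1=Q_2=0$ and
\begin{gather*}
Q_3(\varphi)=-\sum_{\beta=\pm\alpha}\frac{\varphi|_{a=b=\beta}}{\beta}\prod_{k=1}^4(2E+k\beta)\prod_{k=1}^6(3E+k\beta),\\[4pt]
Q_4(\varphi)=-\frac{\nu}{p_2(E)}\,\tau(\varphi_0)\Big|_{x=(\alpha,0,-\alpha)},\qquad
Q_5(\varphi)=\nu\,\tau\Bigl(\frac{\varphi_0}{6(E-2x_1)^2}\Bigr)\Big|_{x=(\alpha,0,-\alpha)}.
\end{gather*}
In the $Q_i$ we substitute $\alpha^2=-c_2$. Finally, set
\[
D=[2\Sigma_3]+2\rho^2H(H^9+\delta H^3)+\rho^4H^2,
\]
where $2\Sigma_3=\{2m:m\in\Sigma_3\}$.

\begin{proposition}\label{five}
Let $1\le i\le5$ and $\varphi\in\Phi_i$. Then $P_i(\varphi)\in\overline A[H]$ and $Q_i(\varphi)\in2\ZZ[c_2,E]$. The pushforward of $\varphi$ from $\st{Y}_i$ to $\st{Y}$ is
\[
r_i(\varphi):=P_i(\varphi)+\bigl(Q_i(\varphi)-Q_i(\varphi)|_{E=0}\bigr).
\]
\end{proposition}

\begin{proof}
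Let $P\in A[H]$ and $Q\in A_K[E]$ be the restrictions of the pushforward to $[W/G]$ and to $\st{E}$. By Proposition \ref{patch}, it is enough to identify them. In each case we first show that the class is determined by its restriction to a torus.

The variety $M_i$ maps to $\Fl$, and $\rho$ vanishes in the torsion-free ring $\CH_{\PGL_3}(\Fl)$. So $\rho P=0$ by the projection formula. By Remark \ref{ann}, $P$ lies in $\overline A[H]$, and it can be computed on the diagonal torus of $\SL_3$.

Now $P$ is the integral over $M_i$ of $\varphi\cdot c_{\mathrm{top}}\bigl((W/Y_i)\otimes\sh{O}(H)\bigr)$, and we apply the localization formula \cite{EG2}. The fixed flags are the six permutations of the standard one, at which the tangent weights are $x_2-x_1$, $x_3-x_1$, $x_3-x_2$. Over the standard flag, the fixed points of $M_4$ and $M_5$ are given by the monomials $X^n$, with $n\in\Sigma_2$ and $n\in\Sigma_2'$ respectively. At such a point $\zeta$ restricts to $x_1+n\cdot x$, and the relative tangent weights are the $(n'-n)\cdot x$. The fibre of $Y_i$ is spanned by the monomials indicated in the formula for $P_i$. Hence $P=P_i(\varphi)$.

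For $Q$ we use a good point with a large stabilizer. Take $q=X_1^2+X_2^2+X_3^2$ and
\[
(f_4,f_6)=(X_1^4+X_2^4+X_3^4,\ 0).
\]
The section $f_4$ is nonzero on the conic. Its divisor has degree $8$ and is invariant under the octahedral group, whose orbits on the conic have at least six points. So it is reduced, and the pair is good.

This point of $\st{E}$ is fixed by $\mu_2^2\times\mu_2\subset K\times\Gm$, where $\mu_2^2$ is the group of diagonal matrices in $K$. As $Q$ is supported on $\Delta$, it restricts to zero on $\B(\mu_2^2\times\mu_2)$. Modulo $2$ this restriction is the map
\[
\FF_2[c_2,c_3,E]\to\FF_2[u,v,E],\qquad c_2\mapsto u^2+uv+v^2,\quad c_3\mapsto uv(u+v),
\]
which is injective. Therefore $Q\in2A_K[E]=2\ZZ[c_2,E]$. So $Q$ can be computed on a maximal torus of $K$, where $c_2=-\alpha^2$.

Restriction to the Cartier divisor $t=0$ commutes with proper pushforward. Thus $Q$ is the pushforward of $\varphi$ along the map of special fibres described in Proposition \ref{special}. We apply localization once more. The weights of $U_d$ are $k\alpha$ for $|k|\le d$, so the product of the weights of the target is $p_4(-2E)p_6(-3E)=\nu$.
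\begin{itemize}
\item For $i=3$, the conic has two fixed points, at which $x=(\beta,0,-\beta)$ with $\beta=\pm\alpha$. Its tangent weight is $-\beta$. The quotient of the target by the fibre has weights $-2E-k\beta$ for $1\le k\le4$, and $-3E-k\beta$ for $1\le k\le6$.
\item For $i=4$, the source is the bundle $U_2\otimes\sh{O}(-E)$ over $\Fl$. Its top Chern class is $-p_2(E)$, and $\varphi$ restricts to $\varphi_0$.
\item For $i=5$, the source is a bundle over $\Fl$ with Chern roots $4x_1-2E$ and $6x_1-3E$, and $\varphi$ again restricts to $\varphi_0$.
\end{itemize}
In each case we obtain $Q=Q_i(\varphi)$.
\end{proof}

A double cubic can lie on a nonsplit Severi--Brauer surface, so the first step of this proof does not apply to $\st{Y}_6$. This is where $\rho$ enters the relations.

\begin{proposition}\label{cubic}
We have $[2\Sigma_3]\in\overline A[H]$. For $0\le k\le9$, the pushforward of $\eta^k$ from $\st{Y}_6$ to $\st{Y}$ is $2^{9-k}H^kD$.
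\end{proposition}

\begin{proof}
The image of $\st{Y}_6$ is disjoint from $\st{E}$, so by Proposition \ref{patch} we may work on $[W/G]$. For $d=3,6$, let $e_d(z)\in A[z]$ be the top Chern class of $S^d$ twisted by a line bundle of class $z$. Then $\CH_{\PGL_3}(M_6)=A[\eta]/(e_3(\eta))$. Put $\tilde e(z)=2^{10}e_3(z/2)$, a monic polynomial in $A[z]$.

Since $\sh{O}(-2)$ is a subbundle of $M_6\times W$, we have $e_6(2\eta)=0$. So $\tilde e$ divides $e_6$ after inverting $2$. As $A$ has no $2$-torsion, division with remainder gives $e_6(H)=\tilde e(H)D'$ for some $D'\in A[H]$.

The class $u$ of $Y_6$ in $M_6\times W$ satisfies $(H-2\eta)u=e_6(H)$. Hence
\[
u=D'w,\qquad w=\frac{\tilde e(H)-\tilde e(2\eta)}{H-2\eta}.
\]
As a polynomial in $\eta$, the class $w$ has leading term $2^9\eta^9$, so $\int_{M_6}w=2^9$. For $k\le 9$, the class $(H^k-(2\eta)^k)w$ is $\tilde e(H)$ times a polynomial of degree at most $8$ in $\eta$. Its integral is therefore zero, and we get $\int_{M_6}\eta^ku=2^{9-k}H^kD'$.

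It remains to prove that $D'=D$. Restriction to the torus shows that the component of $D'$ in $\overline A[H]$ is $[2\Sigma_3]$. We find the other component by restricting to $\Gamma$. In $\FF_3[\xi_1,\xi_2][z]$, the product
\[
\Theta(z)=\prod_{\chi\in\widehat\Gamma}(z+\chi)
\]
is an additive polynomial, so it involves only $z^9$, $z^3$ and $z$. The coefficient of $z$ is $\xi_1^2\xi_2^2(\xi_1^2-\xi_2^2)^2$, which is the restriction of $\rho^2$. The coefficient of $z^3$ is the restriction of $\delta$. Indeed, $\delta=c_6(\mathfrak{sl}_3)$, as one checks on the torus, and $\mathfrak{sl}_3$ restricts to the sum of the eight nontrivial characters. Thus
\[
\Theta(z)=z^9+\delta z^3+\rho^2z .
\]
In particular $\xi_1,\xi_2$ are integral over the restrictions of $\delta$ and $\rho$, which are therefore algebraically independent. The classes $\gamma_2,\gamma_3$ restrict to zero, being killed by $\rho$. So $A/(3,\gamma_2,\gamma_3)=\FF_3[\delta,\rho]$ embeds in $\FF_3[\xi_1,\xi_2]$.

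A nontrivial element of $\Gamma$ lifts to a matrix whose eigenvalues are the three cube roots of unity. Its trace on $S^d$ is the coefficient of $s^d$ in $(1-s^3)^{-1}$. So $S^3$ is the trivial representation plus one copy of the regular one, and $S^6$ is the trivial representation plus three copies. Doubling permutes the characters of $\Gamma$, so $\tilde e$ restricts to $z\Theta(z)$, while $e_6$ restricts to $z\Theta(z)^3$. Hence
\[
D'\equiv(H^9+\delta H^3+\rho^2H)^2\pmod{(3,\gamma_2,\gamma_3)}.
\]
The terms involving $\rho$ are those in the definition of $D$.
\end{proof}

We can now state the presentation. An element of $\overline A[H]$ is read in $R$ by setting $H=2\lambda+\varepsilon_0$. A monomial $E^{k+1}c_2^i$ is read as $\varepsilon_0^k\varepsilon_i$.

\begin{theorem}\label{main}
We have $\CH(\st{F}_2)\simeq R/I$, where $I$ is generated by the classes
\[
r_i(\varphi)\quad(1\le i\le5,\ \varphi\in\Phi_i)\qquad\text{and}\qquad 2^{9-k}H^kD\quad(0\le k\le9).
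\]
The ideal $I$ vanishes in degrees less than $8$. In degree $8$ it is generated by $r_1(b)$.
\end{theorem}

\begin{proof}
By Proposition \ref{ambient}, $I$ is generated by the image of $\CH(\Delta)$. By Proposition \ref{envelope} and Lemma \ref{module}, it is generated by the pushforwards of the elements of $\Phi_1,\dots,\Phi_6$. These were computed in Propositions \ref{five} and \ref{cubic}.

For $i=1,\dots,5$, the degree of $r_i(\varphi)$ is $\deg\varphi$ plus $7$, $10$, $9$, $14$, $17$ respectively, and $D$ has degree $18$. The product $[m_3\le2]$ is symmetric in $x_1$ and $x_2$. It follows that $r_1(1)=0$ and $r_1(a)=-2r_1(b)$.
\end{proof}

\section{Generators and torsion of the Chow ring}\label{gen}

The generators have the following meaning. The class $\lambda$ is the Hodge class. On the unigonal divisor, the base conics $C$ of the elliptic fibrations define a rank three bundle with fibres $H^0(C,\omega_C^{-1})$, and $\varepsilon_i$ is the pushforward of the $i$-th power of its second Chern class. The other four generators are characteristic classes of the Severi--Brauer surface $P\to\st{F}_2$.

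More explicitly, the bundles $\sh{A}=\sh{E}nd(\pi_*L)$ and $\sh{S}=\Sym^3(\pi_*L)\otimes\det(\pi_*L)^{-1}$ are defined on $\st{F}_2$. On the torus we have
\begin{equation}\label{e3}
e_3(z)=z\,(z^3+3\gamma_2z+\gamma_3)\,\bigl(z^2(z^2+\gamma_2)^2+\delta\bigr),
\end{equation}
where the last factor is $\prod_{i\ne j}(z+x_i-x_j)$. As $A$ is torsion free in degrees $2$, $3$ and $6$, we get
\[
\gamma_2=c_2(\sh{S})-2c_2(\sh{A}),\qquad\gamma_3=c_3(\sh{S}),\qquad\delta=c_6(\sh{A}).
\]
We will see in Theorem \ref{tors} that there is no such formula for $\rho$.

\begin{theorem}\label{modtwo}
We have $\CH(\st{F}_2)/2\simeq\FF_2[\lambda,E,\gamma_2,\gamma_3]/(E^2)$.
\end{theorem}

\begin{proof}
The rings $A/2$, $\overline A/2$ and $A_K/2$ all equal $\FF_2[c_2,c_3]$, with $\gamma_i=c_i$. By Proposition \ref{ambient}, the right-hand side is $R/2$. So we must show that $I\subset2R$.

In $R/2$ we have $H^2=E^2=0$. This disposes of the classes $2^{9-k}H^kD$. The $Q_i(\varphi)$ are even by Proposition \ref{five}. It is therefore enough to show, for $i\le5$, that
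\[
u_i=c_{\mathrm{top}}\bigl((W/Y_i)\otimes\sh{O}(H)\bigr)
\]
is divisible by $H^2$ in $\CH_{\SL_3}(M_i)[H]/2$.

For $i=1,2,3$, the product defining $u_i$ contains the factors with $m=(0,0,6)$ and $m=(0,2,4)$. Both are congruent to $H$.

For $i=4,5$, put $T=\prod_k(H+x_k)$ and $v_i=c_{\mathrm{top}}(Y_i\otimes\sh{O}(H))$. Then $v_i$ is monic in $H$, and $u_iv_i\equiv H^{10}T^6$. We have $v_4\equiv H^3T$, so $u_4\equiv H^7T^5$. The Chern roots of $\Pi$ are $2x_1$ and $\zeta-x_1$, so $v_5\equiv H^2(H+\zeta-x_1)^2$. The class $H+\zeta-x_1$ divides $c_{\mathrm{top}}\bigl((S^2/V_1^2)\otimes\sh{O}(H)\bigr)\equiv H^2T$. Hence $v_5$ divides $H^6T^2$, and $H^4$ divides $u_5$.
\end{proof}

\begin{theorem}\label{low}
The groups $\CH^1(\st{F}_2)$, $\CH^2(\st{F}_2)$ and $\CH^3(\st{F}_2)$ are free of ranks $2$, $3$ and $5$. The next five groups are
\[
\begin{array}{c|l}
i&\CH^i(\st{F}_2)\\\hline
4&\ZZ^6\oplus\ZZ/6\\
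5&\ZZ^8\oplus\ZZ/6\\
6&\ZZ^{10}\oplus\ZZ/6\oplus\ZZ/2\\
7&\ZZ^{12}\oplus\ZZ/6\oplus(\ZZ/2)^2\\
8&\ZZ^{13}\oplus\ZZ/72\oplus(\ZZ/6)^2\oplus(\ZZ/2)^2.
\end{array}
\]
\end{theorem}

\begin{proof}
By Proposition \ref{ambient}, as a graded group
\[
R=\overline A[\lambda]\ \oplus\ E\,\ZZ[c_2,\lambda]\ \oplus\ Ec_3\,\FF_2[c_2,c_3,\lambda]\ \oplus\ \rho\,\FF_3[\delta,\rho,\lambda].
\]
Counting monomials gives the statement for $i\le7$, and shows that $R^8\simeq\ZZ^{14}\oplus(\ZZ/2)^4\oplus(\ZZ/3)^2$.

To compute $r_1(b)$, note that $[m_3\le2]=e_3(H+y)$ with $y=3x_3$, and that $y^3+3\gamma_2y-\gamma_3=0$. Moreover $\tau(b)=\tau(by)=0$ and $\tau(by^2)=9$. So $r_1(b)$ is $9$ times the coefficient of $y^2$ in the remainder of $e_3(H+y)$ modulo this cubic. Using \eqref{e3}, we find
\begin{align*}
r_1(b)=9\bigl(&45H^8-490\gamma_2H^6+273\gamma_3H^5+945\gamma_2^2H^4-525\gamma_2\gamma_3H^3\\
&+(66\gamma_3^2-252\gamma_2^3+6\delta)H^2+108\gamma_2^2\gamma_3H-8\gamma_2\gamma_3^2\bigr).
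\end{align*}
Substitute $H^k=(2\lambda)^k+(2\lambda)^{k-1}E$ for $k\ge1$ in the bracket. The component in $\overline A[\lambda]$ is divisible by $8$. In the other component, all terms containing $\gamma_3$ have even coefficients and vanish. The term in $H^2$ contributes $-13560\,\lambda Ec_2^3$, and the remaining terms are also multiples of $8$.

Thus $r_1(b)=72s$, with $s$ in the free part of the above decomposition. The component of $s$ in $\overline A{}^{\,8}=\ZZ\gamma_2^4\oplus\ZZ\gamma_2\delta$ is $-\gamma_2\gamma_3^2=4\gamma_2^4-27\gamma_2\delta$. So $s$ is primitive, and the last row follows.
\end{proof}

These ranks agree with those of Theorem \ref{cop}. Part (3) of our last result is the analogue for $\st{F}_2$ of a theorem of Targa on $\B\PGL_p$ \cite{Tar}.

\begin{theorem}\label{tors}\leavevmode
\begin{enumerate}
\item The ring $\CH(\st{F}_2)$ cannot be generated by fewer than eight homogeneous elements.
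\item For every $k\ge0$, the class $\lambda^k(\rho+\gamma_3E)\in\CH^{k+4}(\st{F}_2)$ has order $6$.
\item The class $\rho$ is not a polynomial in Chern classes of vector bundles on $\st{F}_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Modulo $3$, the relations defining $R$ have no linear terms. Neither do the elements of $I$, as their degree is at least $8$. So the space of indecomposables of $\CH(\st{F}_2)/3$ has dimension eight.

(2) The class $\lambda^k\gamma_3E$ is killed by $2$, and it is nonzero by Theorem \ref{modtwo}. The class $\lambda^k\rho$ is killed by $3$. To see that it is nonzero, consider the quotient
\[
R/(3,\gamma_2,\gamma_3,\varepsilon_0,\varepsilon_1,\varepsilon_2)=\FF_3[\lambda,\delta,\rho].
\]
The classes $r_i(\varphi)$ are killed by $\rho$, so they vanish in this domain. Hence the image of $I$ is generated by that of $D$, which is $(\lambda^9+\delta\lambda^3+\rho^2\lambda)^2$. This does not divide $\lambda^k\rho$.

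(3) The smooth $\Gamma$-invariant sextics form an open subset of the vector space $W^\Gamma$. It is nonempty, because it contains the Fermat sextic. Each of its points gives a morphism $\B\Gamma\to\st{F}_2$, along which a vector bundle pulls back to a representation of $\Gamma$.

By connectedness, this representation does not depend on the point. It is therefore invariant under the normalizer of $\Gamma$ in $\PGL_3$. The normalizer is the Hessian group, which acts on $\Gamma$ through $\SL_2(\FF_3)$ and so permutes the nontrivial characters transitively. Thus the Chern classes of the representation are polynomials in the coefficients of $\Theta$, which have degrees $6$ and $8$. In particular, every polynomial of degree $4$ in Chern classes restricts to zero on $\B\Gamma$. By Theorem \ref{known}, $\rho$ does not.
\end{proof}

\end{document}
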